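\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\stmt}[2]{\bigskip\noindent{\bf #1} {\it #2}\bigskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill\rule{6pt}{6pt}\bigskip}

\begin{document}

\begin{center}
{\Large\bf Rigidity of Travelling Times for Convex Obstacles in an Unknown Riemannian Medium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent
{\sc Abstract.} Let $K$ be a finite disjoint union of strictly convex bodies in $\R^d$ ($d\geq 3$) satisfying Ikawa's no-eclipse condition. We prove that a Riemannian manifold with strictly concave reflecting boundary, which is Euclidean outside a ball and has almost the same travelling times as the exterior of $K$, is isometric to that exterior. Nothing is assumed about its curvature, topology, conjugate points or trapped set.}

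\section{Introduction}

Let $\OO$ be an open ball in $\R^d$ with boundary $S_0$, and set $E=\R^d\setminus\OO$. A {\it medium} is a connected $C^\infty$ Riemannian manifold $M$ whose interior contains $E$ isometrically, such that $M\setminus E$ has compact closure and $\partial M$ is strictly concave. The last condition means that $\kappa(v)>0$ for every unit vector $v$ tangent to $\partial M$, where $\kappa(v)$ is the second derivative of the distance to $\partial M$ along the geodesic with initial velocity $v$.

A {\it ray} in $M$ is a unit speed geodesic reflected at $\partial M$ by the usual law. Its common points with $\partial M$ are its {\it contacts}. A contact is a {\it reflection} if it is transversal, and a {\it tangency} otherwise. For $x,y\in S_0$, let $\TT_M(x,y)$ be the set of {\it travelling times} of the rays that enter $M\setminus E$ at $x$ and leave it at $y$. The problem studied here is whether these times determine the metric and the obstacles together.

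\subsection{Unknown Obstacles}

The model medium is $\Omega_K=\overline{\R^d\setminus K}$, where
\begin{equation}\label{K}
K=K_1\cup\ldots\cup K_{k_0}\subset\OO
\end{equation}
and the $K_i$ are disjoint compact convex bodies whose boundaries are smooth and have positive definite second fundamental forms. Noakes and Stoyanov \cite{NS}, building on \cite{St}, showed that travelling times distinguish such unions from one another. Scattering by obstacles in curved space is studied in \cite{GNS}. In these works the metric is given in advance.

\subsection{Unknown Metrics}

When $\partial M=\emptyset$ our question is the lens rigidity problem. The Euclidean ball is rigid by results of Michel \cite{Mi} and Gromov \cite{G}; see also \cite{C1} and \cite{BI}. For $d\geq3$, Stefanov, Uhlmann and Vasy \cite{SUV} recover the metric in a region swept out by strictly convex hypersurfaces. Such a sweep from the outside stops at the convex hull of the obstacles, so it misses the space between them. In the presence of trapping there are global results for flat products \cite{C2} and local results for manifolds of Anosov type \cite{CGL}. None of these allows reflections.

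Ilmavirta and Paternain \cite{IP} formulate the non-linear problem of determining a Riemannian manifold from the lengths of its reflected rays. They solve the linearized problem in non-positive curvature, under a hypothesis that excludes trapping and hence two Euclidean obstacles. Earlier linear results are due to Eskin \cite{E} and to Ilmavirta and Salo \cite{IS}. We know of no published uniqueness theorem in dimension $d\geq3$ with an unknown metric and several reflecting obstacles.

\subsection{Unknown Metrics and Unknown Obstacles}

We assume that $K$ satisfies Ikawa's no-eclipse condition \cite{I}:

\medskip
\noindent{\bf (H)} No straight line meets three of the bodies $K_i$.
\medskip

Let $\LL$ be the manifold of oriented lines $\zeta$, parametrized as $t\mapsto x+tu$ with $|u|=1$ and $x\perp u$. Let $\gamma_M(\zeta)$ be the ray in $M$ that coincides with $\zeta$ for $t\ll0$. We call $\zeta$ {\it non-trapped} if this ray lies in $E$ for $t\gg0$. For $M=\Omega_K$ we use the subscript $K$.

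\bigskip
\noindent{\bf Definition 1.1.} The media $\Omega_K$ and $M$ {\it have conjugate flows} if they have the same non-trapped lines, and for each such line $\zeta$ the parametrized rays $\gamma_K(\zeta)$ and $\gamma_M(\zeta)$ coincide for $t\gg0$.

\stmt{Theorem 1.2.}{Let $d\geq3$, let $K$ have the form \eqref{K} and satisfy {\rm(H)}, and let $M$ be any medium. If $\Omega_K$ and $M$ have conjugate flows, then there is an isometry of $M$ onto $\Omega_K$ which is the identity on $E$.}

Together with Proposition 2.3 below, this gives the following.

\stmt{Corollary 1.3.}{Let $K$ and $M$ be as in Theorem 1.2. If $\TT_K(x,y)\subset\TT_M(x,y)$ for almost all $(x,y)\in S_0\times S_0$, then $M$ is isometric to $\Omega_K$ by a map which is the identity on $E$.}

The data do not record which obstacles a ray meets, or how many times. For $k_0\geq3$ the trapped set of $\Omega_K$ is a horseshoe. A priori $M$ may have conjugate points, a trapped set of positive measure, and boundary components that no incoming ray reaches. The theorem does not cover $d=2$, unions violating (H), or the comparison of two curved media.

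The proof starts from the main idea of \cite{NS} and \cite{St}. Tangencies are visible in the data, so one can begin with a free ray, cross the tangency hypersurfaces one at a time, and argue by induction. In \cite{NS} the known metric then locates each new reflection point. Here the induction only tells us that corresponding rays meet corresponding obstacles in the same order. From this we recover the lengths of paths that glide along the boundary. Such paths were used by Finamore and Leguil \cite{FL} for planar Sinai billiards, where their lengths are part of the data.

Finally we average a family of $1$-Lipschitz functions to get a map that does not increase volume. Without obstacles this is the method of \cite{G} and \cite{BI}. The additional ingredient is a choice of these functions, in Lemma 3.6, which forces $\partial M$ to be mapped into $K$.

\section{Preliminaries}

In any medium, consecutive contacts are separated by a time bounded below, and rays depend continuously on their initial data. Thus the non-trapped lines form an open subset of $\LL$. On it we have the {\it scattering map} $S_M$, which sends $\zeta$ to the outgoing line of $\gamma_M(\zeta)$.

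We identify $T_\zeta\LL$ with the space of normal Jacobi fields along $\gamma=\gamma_M(\zeta)$, taking reflections into account and ignoring tangencies. The symplectic form of $\LL$ is the Wronskian. For a non-trapped ray and large $T$, the index form is
$$I(V)=\int_{-T}^T\big(|V'|^2-\langle R(V,\gamma')\gamma',V\rangle\big)\,dt+\sum_j2\cos\varphi_j\,{\rm II}(V_j,V_j).$$
Here $V$ is a normal field, of class $H^1$ between reflections, which vanishes at $\pm T$. Its two limits at the $j$th reflection are the projections of one vector $V_j$ tangent to $\partial M$. The angle of incidence is $\varphi_j$, and ${\rm II}(v,v)=\kappa(v)$ for unit $v$. The kernel of $I$ consists of the Jacobi fields vanishing at $\pm T$.

We call $\gamma$ {\it locally minimizing} if $I$ is positive definite for all large $T$. In that case no non-zero Jacobi field vanishes twice. All non-trapped rays in $\Omega_K$ have this property.

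From now on $d\geq3$ and $K$ satisfies (H). The {\it code} of a ray in $\Omega_K$ is the sequence of indices of the bodies at its contacts. By (H), only the first and the last contact can be tangencies. We use two standard facts (see \cite{I}, \cite{PS}).
\begin{itemize}
\item Distinct parallel lines cannot generate rays with the same infinite code.
\item The rays bounded in both directions form a hyperbolic basic set, with a totally disconnected cross-section.
\end{itemize}
A basic set of a $C^2$ flow that is not an attractor has measure zero \cite{BR}. With the recurrence theorem, this shows that almost every ray in $\Omega_K$ is unbounded in both directions.

For $P,Q\in E$ and a sequence $c=(i_1,\ldots,i_m)$, let $\ell(P,c,Q)$ be the least length of a polygon $Px_1'\ldots x_m'Q$ with $x_j'\in K_{i_j}$. The polygon may pass through $K$. Suppose that a ray $Px_1\ldots x_mQ$ without tangencies has code $c$, directions $u_0,\ldots,u_m$ and length $l$. Then, with $x'_0=P$ and $x'_{m+1}=Q$,
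\begin{equation}\label{min}
\sum_j|x'_{j+1}-x'_j|\geq\sum_ju_j\cdot(x'_{j+1}-x'_j)=l+\sum_j(u_j-u_{j-1})\cdot(x_j-x_j').
\end{equation}
Each $u_j-u_{j-1}$ is a positive multiple of the outer normal at $x_j$. So the ray is the unique minimizer.

\stmt{Lemma 2.1.}{The non-trapped lines of $\Omega_K$ are dense in every smooth hypersurface of $\LL$.}

\pf A piece of a hypersurface has dimension $2d-3>d-1$, so it contains an arc of distinct parallel lines. Suppose that they are all trapped. After shortening the arc, the first contact is either always a tangency to the same body or always a reflection. All later contacts are reflections, so the code is constant along the arc. This is impossible. \eop

Next we describe a tangency in an arbitrary medium. Let it occur at time $t_0$, and let $\nu$ be the unit normal pointing into $M$ there. Extend $M$ slightly across its boundary. For a nearby geodesic, let $f$ be the greatest signed depth that it reaches beyond $\partial M$. Then $f$ is smooth and $df(J)=-\langle J(t_0),\nu\rangle$. With a fixed sign convention, the Hamiltonian field $X_f$ on $\{f=0\}$ is therefore the Jacobi field with $X_f(t_0)=0$ and $X_f'(t_0)=\nu$.

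A geodesic with $f>0$ meets $\partial M$ at an angle $\sqrt{2\kappa f}+O(f)$, within time $O(\sqrt f)$ of its deepest point. So the boundary acts on geodesics by a local homeomorphism $R$, which is the identity for $f\leq0$ and satisfies
\begin{equation}\label{R}
R(z)=z+\sqrt{8\kappa f}\,X_f+O(f),\qquad f\circ R=f\cdot\big(1+O(\sqrt f)\big)
\end{equation}
for $f>0$. This is the leading term of the normal form in \cite{Me}. If the point of tangency moves with unit speed along a geodesic of $\partial M$, then the tangent geodesic moves with velocity $-\kappa X_f$.

Now let $\gamma_M(\zeta_0)$ be non-trapped, with tangencies at times $t_1<\ldots<t_r$. Transport the objects above to $\LL$ by following rays through the reflections and ignoring the tangencies. Near $\zeta_0$ we obtain functions $f_a$ and maps $R_a$ with
$$S_M=S^0\circ R_r\circ\ldots\circ R_1,$$
where $S^0$ is a local diffeomorphism. The lines whose rays have a tangency near time $t_a$ form the topological hypersurface
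$$H_a=\{f_a\circ R_{a-1}\circ\ldots\circ R_1=0\}.$$
The first one, $H_1$, is smooth.

\stmt{Lemma 2.2.}{Suppose that near $\zeta_0$ all $H_a$ coincide with $\{f=0\}$, where $df\neq0$. Then $f_a=c_af$ with $c_a\neq0$, and on the side $\pm f>0$
$$(S^0)^{-1}S_M(\zeta)=\zeta+\sqrt{8|f|}\sum_{\pm c_a>0}c_a\sqrt{\kappa_a|c_a|}\;X_f+O(|f|).$$
In particular, $S_M$ is not Lipschitz on a side for which the sum is non-empty.}

\pf By induction on $a$, the function $f_a$ vanishes on $\{f=0\}$ and $R_a$ fixes this set pointwise. Hence $f_a=c_af$, and $X_{f_a}=c_aX_f$ on $\{f=0\}$. Each $R_a$ preserves both sides, so the formula follows by composing the expansions \eqref{R}. All terms of the sum have the same sign. \eop

\stmt{Proposition 2.3.}{If $\TT_K(x,y)\subset\TT_M(x,y)$ for almost all $(x,y)$, then $\Omega_K$ and $M$ have conjugate flows.}

\pf We use the usual generating function argument (compare \cite{St}). Near a non-trapped ray of $M$ with $m$ reflections, the rays with exactly $m$ reflections are described by the smooth map $S^0$. Those among them that have a tangency lie in finitely many smooth hypersurfaces. By Sard's theorem, almost every pair $(x,y)$ is therefore joined only by rays without tangencies along which $x$ and $y$ are not conjugate. The lengths of these rays are given by countably many locally defined smooth functions $t_k(x,y)$.

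Near a non-trapped ray of $\Omega_K$ without tangencies, the travelling time is a smooth function $t(x,y)$. Almost every $(x,y)$ in its domain is a density point of one of the sets $\{t=t_k\}$, and there $dt=dt_k$. These differentials determine the directions of entry and exit. So, by Lemma 2.1, there is a dense set of lines whose rays in the two media are non-trapped and coincide for $t\gg0$. The assertion follows by continuity. \eop

Let $c$ be a code of length $m$. Among the non-trapped lines with code $c$, let $C(c)$ consist of those without tangencies. Let $F^-(c)$ and $F^+(c)$ consist of those whose only tangency is the first and the last contact, respectively. A line with two tangencies will be called a {\it corner}.

\stmt{Lemma 2.4.}{{\rm(a)} The unit tangent vectors of $\partial K_i$ whose forward or backward half-line meets a given $K_k$ form compact sets. These sets are pairwise disjoint, and no geodesic of $\partial K_i$ stays in one of them for all positive time. In particular $F^\pm(i)\neq\emptyset$.

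{\rm(b)} The sets $C(\emptyset)$, $C(i)$, $C(ij)$ and $F^\pm(ij)$ are connected.

{\rm(c)} If $m\geq3$, every component of $C(c)$ and of $F^\pm(c)$ has a corner with code $c$ in its closure.}

\pf (a) Disjointness follows from (H). On each of these sets the component of the velocity in a direction separating $K_i$ from $K_k$ has constant sign and is bounded away from zero. A bounded curve cannot have such a velocity forever.

(b), (c) Fix interior points $p_k\in K_k$. The {\it gauge} of a line or half-line relative to $K_k$ is the least $g\geq0$ such that it meets $p_k+g(K_k-p_k)$. For the lines and half-lines considered below it is smooth where it is positive and not much larger than $1$. Its differential is dual to a Jacobi field that vanishes at the point of contact with the rescaled body. Rays in $\Omega_K$ have no conjugate points, so two such differentials belonging to different points of a ray are independent.

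Let $B(c)$ be the set of pieces of rays with consecutive contacts $c$, whatever happens before and after them. Thus $B(\emptyset)=\LL$, and $B(i)$ is the connected manifold with boundary formed by the incoming unit vectors on $\partial K_i$. For $m\geq2$ we use the line of the first flight as a coordinate. Then $B(c)$ is the compact manifold with corners $\{g_-\leq1,\ g_+\leq1\}$, where $g_-$ and $g_+$ are the gauges of the first and last flight lines relative to $K_{i_1}$ and $K_{i_m}$.

By independence, the maximum of $g_-+g_+$ on a component of $B(c)$, or of one of its two faces, is attained at a corner. The set $B(ij)$ is a continuous image of $K_i\times K_j$, so it is connected. Its face $\{g_+=1\}$ is the union of the tangent cones to $K_j$ from the points of $K_i$, which is connected because $d\geq3$. The same holds for the other face.

The sets $C(c)$ and $F^\pm(c)$ are obtained from the interiors of $B(c)$ and of its faces by deleting the {\it shadows} $\{g\leq1\}$. Here $g$ runs over the gauges of the incoming and outgoing half-lines relative to the other bodies (for $m=0$, over the gauges of the whole line). By (H), no corner lies in a shadow. It remains to show that a path in the interior of $B(c)$, or of a face, with ends outside the shadows can be moved off the shadows.

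The sets $\{g=0\}$ have codimension $d-1\geq2$, both in $B(c)$ and in the faces, so we may assume that the path avoids them. Take $\varepsilon>0$ so small that all $g>1+\varepsilon$ at its ends. By (H) we may also assume that at each point at most two conditions of the form ``$g\leq1+\varepsilon$'' or ``an end contact is a tangency'' hold. These conditions are independent. A partition of unity therefore gives a vector field off the sets $\{g=0\}$ with the following properties. It is tangent to the faces, it is supported in $\bigcup\{g\leq1+\varepsilon\}$, and it increases each $g$ at rate at least $1$ where $g\leq1+\varepsilon/2$. Its flow moves the path off the shadows and fixes the ends. \eop

\section{Proof of Theorem 1.2}

Let $K$ and $M$ be as in Theorem 1.2, and write $S=S_K=S_M$. We speak of the $K$-ray and the $M$-ray of a line.

Whether $\gamma(-T)$ and $\gamma(T)$ are conjugate depends only on the differential of $S$, and in $\Omega_K$ they never are. So along a connected family of non-trapped $M$-rays without tangencies the form $I$ is non-degenerate. If one ray of such a family is locally minimizing, then all of them are.

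\subsection{Contacts}

\stmt{Lemma 3.1.}{Let $\zeta_0$ be non-trapped.

{\rm(a)} If its $K$-ray has no tangency, then neither has its $M$-ray.

{\rm(b)} Suppose that its $K$-ray has exactly one tangency, with depth function $f_K$, and that the nearby $M$-rays with $f_K<0$ are locally minimizing. Then its $M$-ray has exactly one tangency, and
\begin{equation}\label{laz}
f_M=c\,f_K,\qquad c(\zeta_0)=(\kappa_K/\kappa_M)^{1/3}.
\end{equation}
The nearby $M$-rays with $f_K>0$ have one more reflection than those with $f_K<0$, and they are locally minimizing.}

\pf (a) The non-trapped lines whose $K$-rays have no tangency form an open set on which $S$ is smooth. Suppose that some of their $M$-rays have tangencies, and choose one with the least positive number of them. Near it all the hypersurfaces $H_a$ coincide. This contradicts Lemma 2.2.

(b) By (a), each $H_a$ lies in $\{f_K=0\}$. By invariance of domain it coincides with this hypersurface near $\zeta_0$. Apply Lemma 2.2 to both media. Since $S$ is smooth up to the boundary on the side $f_K<0$ and is not Lipschitz on the other side, the $M$-ray has $r\geq1$ tangencies and all $c_a>0$.

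The index form of $\gamma_M(\zeta_0)$ is the limit of the index forms on the side $f_K<0$, so it is non-negative. It is non-degenerate, because the two maps $S^0$ agree on that side. Hence $\gamma_M(\zeta_0)$ is locally minimizing. The Jacobi field $X_{f_K}$ vanishes at every $t_a$, so $r=1$. Comparing the leading terms for $f_K>0$ gives $\kappa_Mc^3=\kappa_K$.

Suppose finally that $\zeta_k\to\zeta_0$, $f_K(\zeta_k)>0$, and that there are fields $V_k$ along $\gamma_M(\zeta_k)$ with $\|V_k\|_{L^2}=1$ and $I(V_k)\leq0$. They are bounded in $H^1$ between reflections. At the new reflection $\cos\varphi_j|V_j|^2$ is bounded and $\cos\varphi_j\to0$. So the jump of $V_k$ there, which is at most $2\cos\varphi_j|V_j|$, tends to zero. A weak limit is then a non-zero field along $\gamma_M(\zeta_0)$ with $I\leq0$, which is impossible. \eop

\stmt{Proposition 3.2.}{There are components $\Gamma_1,\ldots,\Gamma_{k_0}$ of $\partial M$ with the following property. If a non-trapped $K$-ray has code $(i_1,\ldots,i_m)$, then its $M$-ray has exactly $m$ contacts, lying on $\Gamma_{i_1},\ldots,\Gamma_{i_m}$ in this order. The $j$th contact is a tangency in one medium if and only if it is so in the other.}

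\pf We use induction on $m$, and prove at the same time that the $M$-rays of the lines in $C(c)$ are locally minimizing. By Lemma 3.1(a), this property and the sequence of boundary components met by the $M$-ray are constant on each component of $C(c)$.

The connected set $C(\emptyset)$ contains lines that miss $\overline\OO$, which settles $m=0$. For $m=1$, apply Lemma 3.1(b) along $F^+(i)$. As $C(i)$ is connected, all its $M$-rays have one reflection, on the same component. We call this component $\Gamma_i$.

Let $m\geq2$. By the inductive hypothesis, Lemma 3.1(b) applies along $F^\pm(c)$ and along the corresponding sets for shorter codes. Take a corner $\zeta_0$ with code $c$. A neighbourhood of $\zeta_0$ is divided by four half-hypersurfaces into four quadrants, according to whether the $K$-ray hits or misses the first and the last body.

In each quadrant the reflections of the $M$-rays are close to a fixed subset of the contacts of $\gamma_M(\zeta_0)$. Denote these subsets by $A$ (both bodies hit), $A'$ (the last one missed), $A''$ (the first one missed) and $A_0$ (both missed). By Lemma 3.1(b), $A$ has $m$ elements and
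$$A'=A\setminus\{p\},\qquad A''=A\setminus\{q\}$$
for some $p$ and $q$. By the inductive hypothesis, $A_0$ is obtained from $A'$ by deleting its first element, and from $A''$ by deleting its last element.

Each tangency of $\gamma_M(\zeta_0)$ defines a topological hypersurface $H_a$. By Lemma 3.1(a), it must meet one of the four half-hypersurfaces arbitrarily near $\zeta_0$. So this tangency is the contact gained on crossing that half-hypersurface. It follows that $A$ is the set of all contacts of $\gamma_M(\zeta_0)$, and $A\setminus A_0$ is the set of its tangencies.

We claim that $p$ is the last element of $A$ and $q$ is the first, at every corner if $m\geq3$ and at one corner if $m=2$.

\medskip
\noindent{\bf Case 1.} $m\geq3$. The two descriptions of $A_0$ show that the two-element set $A\setminus A_0$ contains the first and the last element of $A$. If $p$ were the first, this set would consist of the first two elements, which is impossible. So $p$ is the last. By symmetry, $q$ is the first.

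\medskip
\noindent{\bf Case 2.} $c=(i,j)$. Let $\zeta_0$ join the points of contact of a hyperplane that supports $K_i$ and $K_j$ from the same side. Let $f_i$ and $f_j$ be the depth functions of the two bodies. Write $A=\{a,b\}$, with $a$ earlier than $b$.

Suppose that $A''=\{a\}$. Then the smooth hypersurface $H_a$ contains $\{f_j=0,\ f_i<0\}$. Hence it also contains lines at distance $O(\varepsilon)$ from $\zeta_0$ with $f_i=\varepsilon>0$. By \eqref{R}, such a line is turned by $K_i$ away from $K_j$, through an angle of order $\sqrt\varepsilon$. So it misses $K_j$. Its $K$-ray has no tangency while its $M$-ray has one, contrary to Lemma 3.1(a). Thus $A''=\{b\}$. Reversing time gives $A'=\{a\}$.

\medskip
This proves the claim. The contacts in $A'$ and $A''$ lie on the required components by induction, so those in $A$ do too. Along a component of $F^\pm(c)$ the $M$-ray has exactly one tangency, so its position among the contacts is constant. Lemma 2.4 now extends the assertion to all of $C(c)$ and $F^\pm(c)$, and local minimality follows from Lemma 3.1(b). The description of $A$ and $A\setminus A_0$ then gives the assertion at every corner. \eop

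\subsection{Gliding}

A unit vector tangent to the boundary of a medium has a {\it free past} if its backward ray goes to infinity with no further contact. A {\it free future} is defined in the same way. Let $\Sigma_i$ and $\Sigma_i'$ be the unit tangent bundles of $\partial K_i$ and $\Gamma_i$, with their canonical contact forms $\lambda$ and $\lambda'$. By (H), the open sets $\Sigma_i^-$ and $\Sigma_i^+$ of vectors with a free past and a free future cover $\Sigma_i$.

\stmt{Proposition 3.3.}{The components $\Gamma_i$ are distinct. There are diffeomorphisms $\Psi:\Sigma_i\to\Sigma_i'$ and smooth functions $\tau$ on $\Sigma_i$ with the following properties.

{\rm(a)} If $z\in\Sigma_i^-$, then $\Psi(z)$ is the first contact of the $M$-ray with the same incoming line, and it occurs at a time $\tau(z)$ later than $z$. The same holds for $z\in\Sigma_i^+$, with the last contact and the outgoing line.

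{\rm(b)} $\Psi^*\lambda'=\lambda+d\tau$.

{\rm(c)} $\Psi$ maps an oriented geodesic arc of $\partial K_i$ from $z_0$ to $z_1$ onto an oriented geodesic arc of $\Gamma_i$, and increases its length by $\tau(z_1)-\tau(z_0)$.}

\pf Regard $\Sigma_i^-$ as a hypersurface of $\LL$. The set $Z=\bigcup_i\Sigma_i^-$ of lines whose first contact with $K$ is a tangency is closed. Near a point of $\Sigma_i^-$ it equals $\Sigma_i^-$, with half of a transversal hypersurface attached if the line is tangent to a second body.

Suppose that the first contact of some $M$-ray, trapped or not, is a tangency. The same then holds on a smooth hypersurface $H_1$ through its line. By Lemma 2.1 and Proposition 3.2 we have $H_1\subset Z$. So $H_1$ coincides locally with some $\Sigma_i^-$, and the contact lies on $\Gamma_i$.

Let $D$ be the set of $z\in\Sigma_i^-$ for which the first contact of the $M$-ray is a tangency. We have shown that $D$ is open, and it contains all non-trapped lines of $\Sigma_i^-$. On $D$, (a) defines a local diffeomorphism $\Psi$ and a smooth function $\tau$.

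If the line $x+tu$ has its first contact at time $t$, the first variation formula shows that the canonical form at the contact equals $dt+u\cdot dx$. This holds in both media, and subtraction gives (b) on $D$.

The non-trapped lines with a single tangency are dense in $D$, so \eqref{laz} holds throughout $D$. Gliding along a boundary geodesic moves the incoming line with velocity $-\kappa_KX_{f_K}$ in one medium and $-\kappa_McX_{f_K}$ in the other. Hence on $D$ the map $\Psi$ sends boundary geodesics to boundary geodesics, and their arc lengths satisfy
\begin{equation}\label{speed}
\kappa_M^{2/3}\,ds_M=\kappa_K^{2/3}\,ds_K .
\end{equation}
(This is Lazutkin's parameter \cite{L}.) By (b), $ds_M=ds_K+d\tau$.

Now let $z\in\Sigma_i^-$ be arbitrary. By Lemma 2.4(a), a geodesic arc in $\Sigma_i^-$ joins it to a non-trapped line, which lies in $D$. Follow the arc from that end. As long as it stays in $D$, the function $\tau$ is bounded, by \eqref{speed}. So the $M$-ray at a limit point has a tangency at a finite time. It has no earlier reflection, since a reflection would persist on nearby rays. The limit point is therefore in $D$. Thus $D=\Sigma_i^-$.

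The same construction works on $\Sigma_i^+$, and the two agree on $\Sigma_i^-\cap\Sigma_i^+$ because the flows are conjugate. We get a local diffeomorphism from the compact manifold $\Sigma_i$ to the connected manifold $\Sigma_i'$, which must be onto.

It remains to show that $\Psi$ is injective on $\bigcup_i\Sigma_i$. Let $\Psi(z)=\Psi(\tilde z)$. If $z$ and $\tilde z$ both have a free past, they are the first contact of the same line. The same applies to two free futures. Otherwise the $M$-ray is non-trapped and has a single contact, so the $K$-ray has a single contact too, and again $z=\tilde z$. \eop

In particular, every vector in $\Sigma_i'$ has a free past or a free future, and $\Psi$ preserves each of these two properties in both directions.

\subsection{Lengths and Volumes}

Shortest paths in a Riemannian manifold with boundary are of class $C^1$ \cite{AA}. A geodesic that leaves $\partial M$ tangentially does not return before a definite time. So a shortest path in $M$ consists of finitely many interior geodesic arcs and {\it gliding arcs}, the latter being geodesics of $\partial M$.

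\stmt{Lemma 3.4.}{We have $\partial M=\bigcup_i\Gamma_i$. If $P,Q\in E$ and $c=(i_1,\ldots,i_m)$, $m\geq0$, then every path in $M$ from $P$ to $Q$ that meets $\Gamma_{i_1},\ldots,\Gamma_{i_m}$ in this order has length at least $\ell(P,c,Q)$.}

\pf Suppose that $\partial M$ has other components, and take a shortest path from a point of $E$ to their union. It arrives perpendicularly. Its last geodesic arc starts either in $E$ or at a vector of some $\Sigma_i'$, and this vector must have a free past. So some incoming ray has a reflection on one of the other components. Nearby non-trapped rays have such a reflection too, contrary to Proposition 3.2.

For the second assertion we may delete consecutive repetitions from $c$. Take a shortest path with the prescribed contacts. At each of these contacts the first variation formula shows that the incoming and outgoing velocities have the same tangential component. So the path has a reflection there, or it is $C^1$ and tangent to $\partial M$. It therefore consists of pieces of rays $\gamma_0,\ldots,\gamma_r$ separated by $r$ gliding arcs, with matching velocities. We construct a path in $\Omega_K$ from $P$ to $Q$ of the same length that meets $K_{i_1},\ldots,K_{i_m}$ in this order.

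If $r=0$, the path is part of a non-trapped ray, and we take the corresponding part of the $K$-ray.

Let $r\geq1$, and let the $k$th gliding arc run from $\Psi(z_k)$ to $\Psi(\tilde z_k)$. We replace it by the geodesic arc from $z_k$ to $\tilde z_k$. For $0<k<r$, the vector $\Psi(\tilde z_k)$ has a later contact, so it has a free past. Likewise $\Psi(z_{k+1})$ has a free future. Thus $\gamma_k$ joins the first and last contacts of a non-trapped ray. We replace it by the part of the $K$-ray from $\tilde z_k$ to $z_{k+1}$. By Proposition 3.2, this has the same code.

For $\gamma_0$, either $\Psi(z_1)$ is its first contact, or $\Psi(z_1)$ has a free future and $\gamma_0$ is part of a non-trapped ray. In both cases the $K$-ray with the same incoming line runs from $P$ to $z_1$ with the same code. The piece $\gamma_r$ is treated in the same way.

By Proposition 3.3, the successive pieces of the path in $M$ are longer than their replacements by
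$$\tau(z_1),\quad \tau(\tilde z_1)-\tau(z_1),\quad \tau(z_2)-\tau(\tilde z_1),\quad\ldots,\quad-\tau(\tilde z_r).$$
These numbers add up to zero. \eop

\stmt{Lemma 3.5.}{Almost every unit vector of $M$ lies on a ray that is unbounded in both directions, and $\Vol(M\setminus E)=\Vol(\OO\setminus K)$.}

\pf By Proposition 3.3(b) and Stokes' theorem,
$$\int_{\Sigma_i'}\lambda'\wedge(d\lambda')^{d-2}=\pm\int_{\Sigma_i}\lambda\wedge(d\lambda)^{d-2}.$$
Hence $\Gamma_i$ and $\partial K_i$ have the same area. So the sets of all reflections in the two media have the same Liouville measure.

In either medium, the reflections on rays unbounded in both directions form a set whose measure is the integral over $\LL$ of the number of reflections. These integrals are equal, by Proposition 3.2. In $\Omega_K$ this set has full measure, so the same is true in $M$. Also, almost every incoming or outgoing ray is non-trapped.

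It remains to consider the set $N$ of unit vectors whose geodesics never meet $\partial M\cup E$. It is compact, because a limiting geodesic tangent to $\partial M$ or to $S_0$ would escape to infinity, and nearby ones would escape with it.

Suppose that $N\neq\emptyset$. The unit tangent bundle of the interior of $M$ is connected, so some vector of $N$ is a limit of vectors outside $N$. By the previous paragraph we may take these on non-trapped rays without tangencies. Such rays then contain arbitrarily long geodesic arcs in $M\setminus E$ without contacts. An arc longer than the diameter of $M\setminus E$ can be replaced by a shorter path with the same ends. This contradicts Lemma 3.4, since by \eqref{min} the ray has length $\ell(P,c,Q)$ between points $P,Q\in E$ on its two ends. Thus $N=\emptyset$.

Santal\'o's formula now expresses both volumes by the same integral of travelling times. \eop

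\subsection{The Isometry}

\stmt{Lemma 3.6.}{There is a Lipschitz map $F:M\to\R^d$ such that $F={\rm id}$ on $E$, $F(\Gamma_i)\subset K_i$, and the Hilbert--Schmidt norm of $dF$ satisfies $\|dF\|^2\leq d$ almost everywhere.}

\pf Let $h_i(\eta)=\max_{x\in K_i}x\cdot\eta$ be the support function of $K_i$. For $y\in M$ and $\xi\in{\bf S}^{d-1}$ set
\begin{equation}\label{b}
b_\xi(y)=\inf\Big\{\xi_0\cdot y_0+\sum_{j=0}^m{\rm dist}_M(y_j,y_{j+1})+\sum_{j=1}^mh_{i_j}(\xi_j-\xi_{j-1})\Big\}.
\end{equation}
The infimum is over all $m\geq0$, all indices $i_j$, all points $y_0\in E$ and $y_j\in\Gamma_{i_j}$ $(1\leq j\leq m)$, and all unit vectors $\xi_0,\ldots,\xi_m$, where $y_{m+1}=y$ and $\xi_m=\xi$.

Let $y\in E$, and let $y_0=x_0,x_1,\ldots,x_{m+1}=y$ be a polygon realizing $\ell=\ell(y_0,c,y)$, where $c=(i_1,\ldots,i_m)$. By Lemma 3.4, the expression in braces is at least
$$\xi_0\cdot x_0+\ell+\sum_{j=1}^mx_j\cdot(\xi_j-\xi_{j-1})=\xi\cdot y+\ell-\sum_{j=0}^m\xi_j\cdot(x_{j+1}-x_j)\geq\xi\cdot y .$$
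The choice $m=0$, $y_0=y$ gives equality. So $b_\xi(y)=\xi\cdot y$ on $E$.

It follows from \eqref{b} that $b_\xi$ is finite and $1$-Lipschitz on $M$, and that $b$ is upper semicontinuous in $(y,\xi)$. Appending one more change of direction at $y$ shows that
\begin{equation}\label{switch}
b_{\xi'}(y)-b_\xi(y)\leq h_i(\xi'-\xi)\qquad\mbox{for }y\in\Gamma_i .
\end{equation}

Let $\sigma$ be the invariant probability measure on ${\bf S}^{d-1}$, and define
$$F(y)=d\int b_\xi(y)\,\xi\,d\sigma(\xi).$$
This map is Lipschitz and is the identity on $E$.

Let $y\in\Gamma_i$ and let $e$ be a unit vector. Pair each $\xi$ with its mirror image $\bar\xi=\xi-2(\xi\cdot e)e$. By \eqref{switch},
$$F(y)\cdot e=d\int_{\xi\cdot e>0}\big(b_\xi(y)-b_{\bar\xi}(y)\big)(\xi\cdot e)\,d\sigma\leq2d\,h_i(e)\int_{\xi\cdot e>0}(\xi\cdot e)^2\,d\sigma=h_i(e).$$
As $e$ is arbitrary and $K_i$ is convex, $F(y)\in K_i$.

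Finally, the coordinates of $\sqrt d\,\xi$ are orthonormal in $L^2(\sigma)$. For almost every $y$ and all $v\in T_yM$, Bessel's inequality gives
$$|dF(v)|^2\leq d\int|db_\xi(v)|^2\,d\sigma .$$
Summing over an orthonormal basis and using $|db_\xi|\leq1$, we get $\|dF\|^2\leq d$. \eop

We can now finish the proof. The map $F$ is proper and sends $\partial M$ into $K$. So its degree modulo $2$ is constant on the connected set $\R^d\setminus K$, and it equals $1$ at distant points. Since $F={\rm id}$ on $E$, the set $F(M\setminus E)$ contains $\OO\setminus K$.

By the inequality between the arithmetic and geometric means, $|\det dF|\leq1$, with equality only where $dF$ is a linear isometry. The area formula gives
$$\Vol(\OO\setminus K)\leq\int_{M\setminus E}|\det dF|\leq\Vol(M\setminus E).$$
By Lemma 3.5 both inequalities are equalities. Hence $dF$ is an isometry almost everywhere, and $F$ does not increase the lengths of paths.

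Take a non-trapped $M$-ray without tangencies, between points $P,Q\in E$ on its two ends, and let $c$ be the code of its $K$-ray. Its image under $F$ joins $P$ to $Q$, meets the bodies listed in $c$ in order, and is no longer than the $K$-ray. By the uniqueness in \eqref{min}, the image is the $K$-ray itself, traversed with unit speed, and reflections are mapped to reflections.

The velocities of such rays are dense, by Lemma 3.5. So $F(M)\subset\Omega_K$, and $F$ maps every short geodesic in the interior of $M$ isometrically onto a straight segment. Thus $F$ is a local isometry on the interior of $M$. Being open, it maps that interior into $\R^d\setminus K$. This restriction is proper, because $F(\partial M)\subset K$, so it is a covering. It has one sheet over distant points. It is therefore an isometry of the interiors, and it extends to an isometry of $M$ onto $\Omega_K$. \eop

\end{document}
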